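\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\bt}{\beta_{\triangle}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[The Two-Dimensional Indirect Coulomb Energy]{Sharp and Gradient-Free Estimates on the Two-Dimensional Indirect Coulomb Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the Benguria--Gallegos--Tu\v{s}ek bound on the indirect Coulomb energy of electrons in the plane. Their inequality, which contains a gradient term, remains true when the constant $5.90$ is replaced by the Wigner crystal value $1.9605\ldots$, and fails for every smaller value. The proof uses the recently constructed sharp Fourier minorants for the triangular lattice. We also prove, by elementary means, a bound with no gradient term and with constant $\frac83\sqrt{2/\pi}\approx2.128$, in place of the Lieb--Solovej--Yngvason constant $481.27$.
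\end{abstract}

\maketitle

\section{Introduction}

A basic problem of density functional theory is to estimate the Coulomb repulsion of $N$ electrons from their single particle density. For a normalized, symmetric or antisymmetric $\psi\in L^2(\R^{2N})$, this density is
$$\rho_\psi(x)=N\int_{\R^{2(N-1)}}|\psi|^2(x,x_2,\dots,x_N)\,\dd x_2\dots\dd x_N .$$
The \emph{direct} and the \emph{indirect} parts of the repulsion are, respectively,
$$D(\rho,\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\dd x\,\dd y,\qquad
E(\psi)=\Big\langle\psi,\sum_{i<j}|x_i-x_j|^{-1}\psi\Big\rangle-D(\rho_\psi,\rho_\psi).$$

In three dimensions, Lieb \cite{Li} proved that $E\ge-8.52\int\rho^{4/3}$. The constant was lowered to $1.68$ by Lieb and Oxford \cite{LO} and to $1.58$ by Lewin, Lieb and Seiringer \cite{LLS22}. The value $1.4508$, found by Lieb and Narnhofer \cite{LN} for a uniform background, was first reached with the help of gradient terms \cite{BBL,LL}. Very recently P\'alsson \cite{Pa} obtained it, and slightly improved it, without them. He mentions the planar problem as a possible extension.

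In two dimensions the relevant functionals are
$$L(\rho)=\int_{\R^2}\rho^{3/2}\,\dd x,\qquad G(\rho)=\int_{\R^2}|\nabla\rho^{1/4}|^2\,\dd x .$$
Lieb, Solovej and Yngvason \cite{LSY} showed that $E(\psi)\ge-192\sqrt{2\pi}\,L(\rho_\psi)$. Benguria, Gallegos and Tu\v{s}ek \cite{BGT} then proved that
\begin{equation}\label{eq:BGT}
E(\psi)\ge-(1+\epsilon)\beta\,L(\rho_\psi)-\frac{4}{\beta\epsilon}\,G(\rho_\psi)\qquad\text{for all }\epsilon>0,
\end{equation}
with $\beta=(4/3)^{3/2}\sqrt{5\pi-1}\simeq5.9045$. Other gradient terms were treated in \cite{BT}, with the same $\beta$. As far as we know, these constants have not been improved.

R\"as\"anen, Pittalis, Capelle and Proetto \cite{RPCP} conjectured that the best constant, even without a gradient term, is that of the Wigner crystal. Let $\Gamma\subset\R^2$ be the triangular lattice of density one, and put
$$g_t(x)=e^{-\pi t|x|^2},\qquad\theta(t)=\sum_{v\in\Gamma}g_t(v).$$
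The constant in question is (see \cite{BM} for its numerical value)
\begin{equation}\label{eq:bt}
\bt=\frac12\int_0^\infty\Big(1+\frac1t-\theta(t)\Big)\frac{\dd t}{\sqrt t}\simeq1.9605 .
\end{equation}
The universal optimality of $\Gamma$, conjectured in \cite{CK}, has now been proved in the preprints \cite{OA1,OA2}. By \cite{PS} it implies that $-\bt$ is the ground state energy of planar jellium (see also \cite{MS}). By \cite{CP,LLS18}, the same number then governs the limit of slowly varying densities. These results concern the thermodynamic limit, whereas (\ref{eq:BGT}) concerns every state.

\bigskip

We prove the following two theorems. In both, $N$ is arbitrary, $\psi$ is as above, and $\rho_\psi\in L^{3/2}(\R^2)$, so that the direct term is finite.

\begin{theorem}[Best constant with a gradient term]\label{thm:sharp}
For all $\epsilon>0$,
\begin{equation}\label{eq:sharp}
E(\psi)\ge-(1+\epsilon)\bt\int_{\R^2}\rho_\psi^{3/2}\,\dd x-\frac{4}{\bt\epsilon}\int_{\R^2}|\nabla\rho_\psi^{1/4}|^2\,\dd x .
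\end{equation}
Moreover,
\begin{equation}\label{eq:L2}
E(\psi)\ge-\bt\Big(N\int_{\R^2}\rho_\psi^2\,\dd x\Big)^{1/2}.
\end{equation}
The constant $\bt$ is optimal in both. In fact, if $\beta<\bt$, there is no finite $C$ such that $E(\psi)\ge-\beta L(\rho_\psi)-CG(\rho_\psi)$ for all $N$ and $\psi$.
\end{theorem}

\begin{theorem}[Estimate without a gradient term]\label{thm:free}
We have
\begin{equation}\label{eq:free}
E(\psi)\ge-\beta_0\int_{\R^2}\rho_\psi^{3/2}\,\dd x,\qquad\beta_0=\frac83\sqrt{\frac2\pi}\simeq2.1277 .
\end{equation}
\end{theorem}

\begin{remarks}\

\noindent
i) Theorem \ref{thm:free} alone implies the bounds of \cite{LSY,BGT,BT}.

\smallskip\noindent
ii) The best constant in (\ref{eq:free}) lies between $\bt$ and $\beta_0$, which differ by less than $9\%$. If $\rho_\psi$ is constant on its support, (\ref{eq:L2}) is the inequality conjectured in \cite{RPCP}. We have not settled that conjecture for general densities.

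\smallskip\noindent
iii) The bounds (\ref{eq:sharp}) and (\ref{eq:L2}) use one computer-assisted result of \cite{OA1,OA2}, quoted below as Theorem \ref{thm:OA}. Without it, our proof gives both bounds with $2$ in place of $\bt$ (see Remark \ref{rem:two}). Theorem \ref{thm:free} and the failure of these bounds below $\bt$ do not depend on it.
\end{remarks}

Theorem \ref{thm:free} rests on a stability result for an auxiliary molecular system, which we prove in Section 2. Theorem \ref{thm:sharp} also needs the estimates for Gaussian interactions of Section 3. Both theorems are proved in Section 4.

\section{A stability result for a molecular system with a given density}

Consider $K$ unit point charges at distinct positions $R_1,\dots,R_K\in\R^2$, and a cloud of the opposite sign with density $\rho$. Writing $V_\sigma=\sigma*|x|^{-1}$, the energy of this system is
$$\xi(\rho)=-\sum_{i=1}^KV_\rho(R_i)+D(\rho,\rho)+\sum_{i<j}\frac1{|R_i-R_j|}.$$
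We compare it with the binding energy of a single charge at $x$ that may use any part of the cloud,
\begin{equation}\label{eq:e}
e_\rho(x)=\sup_{0\le\sigma\le\rho}\big\{V_\sigma(x)-D(\sigma,\sigma)\big\}.
\end{equation}
Throughout this section $0\le\rho\in C_c^\infty(\R^2)$. The function $e_\rho$ is then nonnegative and lower semicontinuous.

\begin{theorem}\label{thm:stab}
For all $K$ and all $R_1,\dots,R_K$,
\begin{equation}\label{eq:teller}
\xi(\rho)\ge-\sum_{i=1}^Ke_\rho(R_i).
\end{equation}
Furthermore,
\begin{equation}\label{eq:mean}
\int_{\R^2}\rho\,e_\rho\,\dd x\le\beta_0\,L(\rho).
\end{equation}
\end{theorem}

Inequality (\ref{eq:teller}) is a form of Teller's no-binding theorem (see \cite{LS}), and follows from Onsager's smearing argument \cite{Ons,LN}. The main point is (\ref{eq:mean}), for which we need three lemmas. The first one splits the problem (\ref{eq:e}) into independent problems, one for each circle through $x$. We denote by $B(c,r)$ the disk of center $c$ and radius $r$, and by $\dd\ell$ the arc length.

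\begin{lemma}\label{lem:circles}
Let $\Lambda(\tau)=1-(1-\tau)_+^2$. Then
$$e_\rho(x)\le\frac1{4\pi^2}\int_{S^1}\int_0^\infty\Lambda\Big(\pi\int_{\partial B(x+r\omega,r)}\rho(z)\,|z-x|\,\dd\ell(z)\Big)\frac{\dd r}{r^2}\,\dd\omega .$$
\end{lemma}

\begin{proof}
We may take $x=0$. Let $0\le\sigma\le\rho$, and put $\tilde\sigma(y)=|y|^{-3}\sigma(y/|y|^2)$, which is bounded and integrable. Under the inversion $y=z/|z|^2$ we have $\dd y=|z|^{-4}\dd z$ and $|y-y'|=|z-z'|/(|z||z'|)$. Hence
$$V_\sigma(0)=\int\tilde\sigma\,\dd y,\qquad D(\sigma,\sigma)=D(\tilde\sigma,\tilde\sigma).$$
Let $T(\omega,p)$ be the integral of $\tilde\sigma$ over the line $y\cdot\omega=p$. By Fubini's theorem, and by Plancherel's theorem in the variable $p$,
$$\int_{S^1}\int_0^\infty T\,\dd p\,\dd\omega=\pi\int\tilde\sigma\,\dd y,\qquad
\int_{S^1}\int_0^\infty T^2\,\dd p\,\dd\omega=2D(\tilde\sigma,\tilde\sigma).$$
Therefore
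$$V_\sigma(0)-D(\sigma,\sigma)=\frac1{2\pi^2}\int_{S^1}\int_0^\infty\big(2\pi T-\pi^2T^2\big)\,\dd p\,\dd\omega ,$$
and the integrand is at most $\Lambda(\pi T)$. For $p=1/(2r)$, the line is the image of $\partial B(r\omega,r)$, and $T=\int_{\partial B(r\omega,r)}\sigma(z)|z|\,\dd\ell$. Since $\Lambda$ is nondecreasing, we may now replace $\sigma$ by $\rho$.
\end{proof}

Next we refine the classical fact that the uniform measure maximizes the mean distance between two points of a circle.

\begin{lemma}\label{lem:chord}
If $m$ is a probability measure on $S^1$ with barycenter $q=\int\omega\,\dd m$, then
$$\iint|\omega-\omega'|\,\dd m(\omega)\,\dd m(\omega')\le\frac4\pi\sqrt{1-|q|^2}.$$
\end{lemma}

\begin{proof}
The expansion
$$|e^{i\alpha}-1|=\frac4\pi-\frac8\pi\sum_{k\ge1}\frac{\cos k\alpha}{4k^2-1}$$
shows that $\iint|\omega-\omega'|\,\dd m'\,\dd m'\le\frac4\pi m'(S^1)^2$ for every finite measure $m'$. For a complex number $b$ with $|b|<1$, the map $\gamma(\omega)=(\omega-b)/(1-\bar b\omega)$ preserves $S^1$, and
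$$|\omega-\omega'|=|\gamma(\omega)-\gamma(\omega')|\,j(\omega)j(\omega'),\qquad j(\omega)=\frac{|\omega-b|}{\sqrt{1-|b|^2}}.$$
Take for $m'$ the image of $j\,\dd m$ under $\gamma$. The Schwarz inequality gives
$$\iint|\omega-\omega'|\,\dd m\,\dd m\le\frac4\pi\int j^2\,\dd m=\frac4\pi\,\frac{1+|b|^2-2\,b\cdot q}{1-|b|^2}.$$
If $|q|<1$, the choice $b=q/(1+\sqrt{1-|q|^2})$ makes the last fraction equal to $\sqrt{1-|q|^2}$. If $|q|=1$, then $m$ is a point mass and there is nothing to prove.
\end{proof}

The third lemma concerns the charge in a disk, $Q(c,r)=\int_{B(c,r)}\rho\,\dd x$. We write $Q_r=\partial_rQ$, and let $\nabla$ and $\Delta$ act on $c$. Since
\begin{equation}\label{eq:dQ}
Q_r=r\int_{S^1}\rho(c+r\omega)\,\dd\omega,\qquad\nabla Q=r\int_{S^1}\rho(c+r\omega)\,\omega\,\dd\omega,
\end{equation}
the function $S=Q_r^2-|\nabla Q|^2$ is nonnegative. The divergence theorem gives the wave equation
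\begin{equation}\label{eq:wave}
Q_{rr}-r^{-1}Q_r=\Delta Q .
\end{equation}
The idea of combining the wave equation for the enclosed charge with $S\ge0$ and Jensen's inequality is due to P\'alsson \cite{Pa}. The following is a planar counterpart of that step of his argument.

\begin{lemma}\label{lem:wave}
\textup{(a)} If $f:[0,\infty)\to[0,\infty)$ is bounded, Lipschitz and nondecreasing, with $f(0)=0$, then
$$\int_0^\infty\!\!\int_{\R^2}f(Q)\,Q_r\,\frac{\dd c\,\dd r}{r^3}\le\pi^{3/2}L(\rho)\int_0^\infty f(u)\,u^{-3/2}\,\dd u .$$
\textup{(b)} If $a:(0,\infty)\to[0,\infty)$ is continuous, then
$$\iint_{Q>0}a(Q)\,Q_r\,S\,\frac{\dd c\,\dd r}{r}\le4\pi^{3/2}L(\rho)\int_0^\infty a(u)\sqrt u\,\dd u .$$
\end{lemma}

\begin{proof}
(a) Put $H(u)=\int_0^uf$ and $F(r)=\int H(Q(c,r))\,\dd c$. Both $F$ and $rF'$ are $O(r^4)$ as $r\to0$. They are $O(r^2)$ as $r\to\infty$, because $f$ is bounded and $\int Q\,\dd c=\pi r^2\int\rho$. The left side in (a) therefore equals
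$$\int_0^\infty r^{-3}F'\,\dd r=3\int_0^\infty r^{-4}F\,\dd r .$$
As $H$ is convex, Jensen's inequality gives $F(r)\le\int H(\pi r^2\rho(x))\,\dd x$. It remains to note that
$$3\int_0^\infty H(\pi r^2\rho)\,\frac{\dd r}{r^4}=(\pi\rho)^{3/2}\int_0^\infty f(u)\,u^{-3/2}\,\dd u .$$

(b) By monotone convergence we may assume that $a$ has compact support in $(0,\infty)$. Put $A(u)=\int_u^\infty a$. From (\ref{eq:wave}),
\begin{multline*}
\partial_r\Big[\frac{A(Q)}r\big(Q_r^2+|\nabla Q|^2\big)\Big]-2\nabla\cdot\Big[\frac{A(Q)}r\,Q_r\nabla Q\Big]\\
=\frac{A(Q)\,S}{r^2}-\frac{a(Q)\,Q_r\,S}{r}.
\end{multline*}
The integral over $c$ of the first bracket is nonnegative, and tends to zero as $r\to0$. Integrating the identity, we find that the left side in (b) is at most $\iint r^{-2}A(Q)S\,\dd c\,\dd r$.

Now let $f(u)=\int_0^uA$, which satisfies the hypotheses of (a), and define $F$ as before. By (\ref{eq:wave}) and an integration by parts in $c$, we have $\int A(Q)S\,\dd c=F''-r^{-1}F'$. Thus
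$$\iint A(Q)\,S\,\frac{\dd c\,\dd r}{r^2}=\int_0^\infty\big(r^{-2}F''-r^{-3}F'\big)\,\dd r=\int_0^\infty r^{-3}F'\,\dd r .$$
The claim follows from (a), since $\int f u^{-3/2}=2\int A\,u^{-1/2}=4\int a\,u^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The set $\{0\le\sigma\le\rho\}$ is convex and weakly compact in $L^2$, and the functional in (\ref{eq:e}) is concave and norm continuous on it. So there is a maximizer $\sigma_i$ for $x=R_i$. Put $\phi_i=|\cdot-R_i|^{-1}-V_{\sigma_i}$. The first variation shows that, almost everywhere, $\phi_i\ge0$ where $\sigma_i>0$ and $\phi_i\le0$ where $\sigma_i<\rho$.

Regard $\phi_i$ as a function on $\R^3$. It is continuous away from $R_i$, where it tends to $+\infty$, and so it is nonnegative on $\operatorname{supp}\sigma_i$. It is harmonic outside $\{R_i\}\cup\operatorname{supp}\sigma_i$ and vanishes at infinity. By the maximum principle, $\phi_i\ge0$ everywhere. Consequently $\int\rho\,\phi_i=\int\sigma_i\phi_i$, and
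$$2D(\sigma_i,\sigma_j)\le V_{\sigma_j}(R_i)\le|R_i-R_j|^{-1}\qquad(i\ne j).$$
Since the Coulomb energy of $\rho-\sum_i\sigma_i$ is nonnegative, we obtain
\begin{align*}
\xi(\rho)&\ge-\sum_i\big[V_\rho(R_i)-2D(\sigma_i,\rho)+D(\sigma_i,\sigma_i)\big]\\
&=-\sum_i\Big[\int\sigma_i\phi_i\,\dd x+D(\sigma_i,\sigma_i)\Big]=-\sum_ie_\rho(R_i).
\end{align*}
This is (\ref{eq:teller}).

To prove (\ref{eq:mean}), we use Lemma \ref{lem:circles} and change variables from $x$ to $c=x+r\omega$:
$$\int\rho\,e_\rho\le\frac1{4\pi^2}\iint\frac{\dd c\,\dd r}{r^3}\int_{\partial B(c,r)}\rho(x)\,\Lambda\Big(\pi\int_{\partial B(c,r)}\rho(z)|z-x|\,\dd\ell(z)\Big)\dd\ell(x).$$
Only circles with $Q_r>0$, and hence $Q>0$, contribute. On such a circle, by (\ref{eq:dQ}), $\rho\,\dd\ell/Q_r$ defines a probability measure on $S^1$ with barycenter $\nabla Q/Q_r$. The function $\Lambda$ is concave and nondecreasing, so Jensen's inequality and Lemma \ref{lem:chord} give
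\begin{equation}\label{eq:almost}
\int\rho\,e_\rho\le\frac1{4\pi^2}\iint_{Q>0}Q_r\,\Lambda\big(4r\sqrt S\big)\,\frac{\dd c\,\dd r}{r^3}.
\end{equation}

For $0<y\le1$ and $\tau\ge0$ we have
$$\Lambda(\tau)\le y+(y^{-1}-1)\tau^2 .$$
Indeed, the difference of the two sides is $(\tau-y)^2/y$ for $\tau\le1$, and $\Lambda$ is constant for $\tau\ge1$. We use this in (\ref{eq:almost}) with $y=f(Q)$, where $f(u)=\min(8u,1)$. Then Lemma \ref{lem:wave}, with $a=16(1/f-1)$, yields
\begin{align*}
\int\rho\,e_\rho&\le\frac{L(\rho)}{4\sqrt\pi}\Big[\int_0^\infty\frac{\min(8u,1)}{u^{3/2}}\,\dd u+64\int_0^{1/8}\Big(\frac1{8u}-1\Big)\sqrt u\,\dd u\Big]\\
&=\frac{L(\rho)}{4\sqrt\pi}\Big[4\sqrt8+\frac43\sqrt8\Big]=\beta_0L(\rho).\qedhere
\end{align*}
\end{proof}

\section{Localized estimates for Gaussian interactions}

In this section $\rho=\rho_\psi$. For $t>0$ and a bounded measurable weight $\phi\ge0$, define
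\begin{multline*}
X_t(\phi)=\iint g_t(x-y)\,\phi(x)\phi(y)\,\rho(x)\rho(y)\,\dd x\,\dd y\\
-\Big\langle\psi,\sum_{i\ne j}g_t(x_i-x_j)\,\phi(x_i)\phi(x_j)\,\psi\Big\rangle .
\end{multline*}
Because $\int_0^\infty g_t(x)\,t^{-1/2}\,\dd t=|x|^{-1}$, we have
\begin{equation}\label{eq:EX}
-2E(\psi)=\int_0^\infty X_t(1)\,t^{-1/2}\,\dd t .
\end{equation}
We estimate $X_t$ by the linear programming method of Cohn and Kumar \cite{CK}, with the following input. Here $\hat f(k)=\int f(x)e^{-2\pi ik\cdot x}\,\dd x$, and $\Gamma^*$ is the dual lattice, which is a rotated copy of $\Gamma$.

\begin{theorem}[{\cite[Section 1.2 and Theorem 2.1]{OA1}; see also \cite{OA2}}]\label{thm:OA}
For every $\alpha>0$ there is a real radial Schwartz function $f_\alpha$ on $\R^2$ such that $f_\alpha\le g_\alpha$ and $\hat f_\alpha\ge0$ everywhere, $f_\alpha=g_\alpha$ on $\Gamma\setminus\{0\}$, and $\hat f_\alpha=0$ on $\Gamma^*\setminus\{0\}$.
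\end{theorem}

We need no further information on $f_\alpha$. We use it only through the next lemma.

\begin{lemma}\label{lem:gauss}
There is a probability measure $\nu$ on $(0,\infty)$, with
\begin{equation}\label{eq:moments}
2\int y^{1/2}\,\dd\nu(y)=\bt,\qquad\int y^{3/2}\,\dd\nu(y)\le\sqrt{3/2},
\end{equation}
such that for all $\psi$, $t$ and $\phi$,
\begin{equation}\label{eq:gauss}
X_t(\phi)\le\frac1t\int\min\Big(\int\rho^2\phi^2\,\dd x,\ yt\int\rho\,\phi^2\,\dd x\Big)\,\dd\nu(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $h(y)=1+y-\theta(1/y)$. By Poisson summation, also $h(y)=1+y-y\theta(y)$. Put $a_\alpha=f_\alpha(0)$ and $b_\alpha=1-\alpha\hat f_\alpha(0)$. Poisson summation on the lattice $(\alpha y)^{-1/2}\Gamma$ gives
$$a_\alpha+\theta(1/y)-1\ge\sum_{v\in\Gamma}f_\alpha\big(v/\sqrt{\alpha y}\big)\ge\alpha y\hat f_\alpha(0)=y(1-b_\alpha),$$
with equalities if $\alpha y=1$. Thus
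\begin{equation}\label{eq:h}
h(y)=\min_{\alpha>0}\,(a_\alpha+b_\alpha y),
\end{equation}
and $h$ is concave. Up to exponentially small errors, $h(y)$ equals $y$ near zero and $1$ near infinity. Hence $\dd\nu=-h''(y)\,\dd y$ is a probability measure, with
$$h(s)=\int\min(s,y)\,\dd\nu(y),\qquad\int y\,\dd\nu(y)=1 .$$

By (\ref{eq:bt}), $2\bt=\int_0^\infty h(s)s^{-3/2}\,\dd s=4\int y^{1/2}\,\dd\nu$. Next, the factorization of the zeta function of the Eisenstein integers gives
\begin{align*}
\int y^2\,\dd\nu&=2\int_0^\infty(1-h(s))\,\dd s=\frac2{\pi^2}\sum_{v\in\Gamma\setminus\{0\}}|v|^{-4}\\
&=\frac{9\,\zeta(2)}{\pi^2}\Big(1-\frac1{2^2}+\frac1{4^2}-\frac1{5^2}+\cdots\Big)<\frac32 .
\end{align*}
The second part of (\ref{eq:moments}) follows by the Schwarz inequality.

Now write $m_k=\int\rho^k\phi^2\,\dd x$, and let $f\le g_t$ be an even Schwartz function with $\hat f\ge0$. The $f$-energy of the measure $\sum_i\phi(x_i)\delta_{x_i}-\phi\rho$ is nonnegative. Taking its expectation, we get
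$$\Big\langle\psi,\sum_{i\ne j}f(x_i-x_j)\phi(x_i)\phi(x_j)\psi\Big\rangle\ge\iint f(x-y)\,(\phi\rho)(x)\,(\phi\rho)(y)\,\dd x\,\dd y-f(0)\,m_1 .$$
Since $g_t-f\ge0$ and $\phi\ge0$, Young's inequality gives
\begin{equation}\label{eq:LP}
X_t(\phi)\le f(0)\,m_1+m_2\int(g_t-f)\,\dd x .
\end{equation}
For $f(x)=f_\alpha(\sqrt{t/\alpha}\,x)$, the right side is $a_\alpha m_1+b_\alpha m_2/t$. If $0<m_2<\infty$, then (\ref{eq:h}) gives $X_t(\phi)\le m_1h(m_2/(tm_1))$, which is (\ref{eq:gauss}). If $m_2$ is $0$ or $\infty$, then (\ref{eq:gauss}) reads $X_t(\phi)\le m_1$, and follows by taking $f=g_t$.
\end{proof}

We will take for $\phi$ a function supported in a disk. Let $\chi(x)=\sqrt{3/\pi}\,(1-|x|^2)_+$, so that $\int\chi^2=1$ and $\int|\nabla\chi|^2=6$. For $B=B(z,r)$ put $\chi_B(x)=r^{-1}\chi((x-z)/r)$. For $n>0$ we have
\begin{equation}\label{eq:split}
\min\Big(\int\rho^2\chi_B^2,\ n\int\rho\,\chi_B^2\Big)=\int\min(\rho^2,n\rho)\,\chi_B^2+\delta_B(n),
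\end{equation}
where
$$\delta_B(n)=\min\Big(\int\rho\,(\rho-n)_+\,\chi_B^2,\ \int\rho\,(n-\rho)_+\,\chi_B^2\Big).$$
The error $\delta_B$ vanishes when $\rho$ is constant on $B$. We control it with Onofri's inequality \cite{On}, which states that
$$\log\Big(\frac1{4\pi}\int_{S^2}e^{w}\Big)-\frac1{4\pi}\int_{S^2}w\le\frac1{16\pi}\int_{S^2}|\nabla w|^2,\qquad w\in H^1(S^2).$$

\begin{lemma}\label{lem:onofri}
If $G(\rho)<\infty$, then for every disk $B$ and every $a>0$,
$$\int_0^\infty\frac{\delta_B(a\tau)}{(1+\tau)^3}\,\dd\tau\le\frac{3a^2}\pi\int_B\frac{\rho^{3/2}}{(a+\rho)^2}\,|\nabla\rho^{1/4}|^2\,\dd x .$$
\end{lemma}

\begin{proof}
By scaling we may take $B=B(0,1)$. Apply Onofri's inequality to functions that are even with respect to the equator, and project a hemisphere stereographically onto $B$. This gives
\begin{equation}\label{eq:disk}
\log\int_Be^w\,\dd\mu-\int_Bw\,\dd\mu\le\frac1{8\pi}\int_B|\nabla w|^2\,\dd x,\qquad\dd\mu=\frac{2\,\dd x}{\pi(1+|x|^2)^2},
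\end{equation}
for $w\in H^1(B)$. Note that $\mu(B)=1$ and $\chi^2\,\dd x\le\frac32\,\dd\mu$.

Put $\sigma=\rho/a$ and $u=\log(1+\sigma)$. As $u$ is a Lipschitz function of $\rho^{1/4}$, it belongs to $H^1(B)$. Define $u_0\ge0$ and $\tau_0\ge0$ by $e^{3u_0}=\int_Be^{3u}\,\dd\mu$ and $1+\tau_0=e^{u_0}$. We bound $\delta_B(a\tau)$ by its first entry for $\tau>\tau_0$, and by its second entry for $\tau<\tau_0$. Then
\begin{align*}
\int_0^\infty\frac{\delta_B(a\tau)}{(1+\tau)^3}\,\dd\tau
&\le a^2\int\chi^2\sigma\int_{\tau_0}^{\sigma}\frac{\sigma-\tau}{(1+\tau)^3}\,\dd\tau\,\dd x\\
&=\frac{a^2}2\int\chi^2\,\frac{\sigma}{1+\sigma}\,\frac{(\sigma-\tau_0)^2}{(1+\tau_0)^2}\,\dd x
\le\frac{3a^2}4\int_B(e^{u-u_0}-1)^2\,\dd\mu .
\end{align*}
For real $s$ we have $(e^s-1)^2\le\frac29(e^{3s}-1-3s)$, because the difference vanishes to second order at $0$ and has second derivative $2e^s(e^s-1)^2$. By the choice of $u_0$ and by (\ref{eq:disk}) with $w=3u$,
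$$\int_B(e^{u-u_0}-1)^2\,\dd\mu\le\frac29\Big(3u_0-\int_B3u\,\dd\mu\Big)\le\frac1{4\pi}\int_B|\nabla u|^2\,\dd x .$$
Finally, $|\nabla u|^2=16\rho^{3/2}(a+\rho)^{-2}|\nabla\rho^{1/4}|^2$.
\end{proof}

\section{Proof of Theorems \ref{thm:sharp} and \ref{thm:free}}

We begin with Theorem \ref{thm:free}. As in \cite{BGT}, we use the device of Lieb and Thirring \cite{LT} of letting the electrons play the part of the nuclei. We write $\rho=\rho_\psi$, and in the lower bounds we may assume $E(\psi)<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Suppose first that $\rho\in C_c^\infty$. Take $K=N$ and $R_i=x_i$ in (\ref{eq:teller}), and average with respect to $|\psi|^2$. The left side averages to $E(\psi)$, so that $E(\psi)\ge-\int\rho\,e_\rho\ge-\beta_0L(\rho)$ by (\ref{eq:mean}).

This argument applies to any symmetric probability distribution of the positions, and the general case follows by two approximations. If $\rho$ has compact support, translate all the particles by one random vector, whose law is a smooth approximate identity with compact support. The repulsion is unchanged, and the new densities are in $C_c^\infty$. For general $\rho$, condition on the event that all particles lie in $B(0,M)$, and let $M\to\infty$. The repulsion converges by monotone convergence. In both steps the densities converge in $L^1\cap L^{3/2}$, and so the direct terms converge by the Hardy--Littlewood--Sobolev inequality.
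\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $A,A'\ge0$ we have
\begin{equation}\label{eq:minint}
\int_0^\infty\min(A,tA')\,t^{-3/2}\,\dd t=4\sqrt{AA'} .
\end{equation}
Together with (\ref{eq:EX}) and Lemma \ref{lem:gauss} for $\phi=1$, this proves (\ref{eq:L2}).

We turn to (\ref{eq:sharp}). We may assume that $G(\rho)<\infty$ and $E(\psi)<0$. We may also assume $\epsilon\le1/10$, since otherwise $(1+\epsilon)\bt>\beta_0$ and Theorem \ref{thm:free} applies.

We use a sliding localization, as in \cite{CLY}, but each Gaussian is localized at a multiple of its own range. Fix $\lambda>0$, put $B_{s,z}=B(z,\sqrt{\lambda/s})$, and let
$$P(\tau)=\frac{16}\pi\,\frac{\sqrt\tau}{(1+\tau)^3},\qquad\text{so that}\quad\int_1^\infty P\,\dd\tau=1,\quad\int_1^\infty P\,\frac{\dd\tau}\tau=3-\frac8\pi .$$
The function $k=\chi*\chi$ is radial, and
$$\int\chi_{B_{s,z}}(x)\,\chi_{B_{s,z}}(y)\,\dd z=k\big((x-y)\sqrt{s/\lambda}\big).$$
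By scaling, there is a constant $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:slide}
\int_1^\infty P(\tau)\int_0^\infty g_t(x)\,k\Big(x\sqrt{\frac t{\tau\lambda}}\Big)\frac{\dd t}{\sqrt t}\,\dd\tau=\frac\kappa{|x|}.
\end{equation}
We have $1-k(x)=\frac12\|\chi(\cdot+x)-\chi\|_2^2\le\frac14|x|^2\|\nabla\chi\|_2^2=\frac32|x|^2$. Since $\int_0^\infty g_t(x)\sqrt t\,\dd t=1/(2\pi|x|^3)$, it follows that
\begin{equation}\label{eq:kappa}
\kappa\ge1-\eta,\qquad\eta=\frac3{4\pi\lambda}\Big(3-\frac8\pi\Big).
\end{equation}

Applying (\ref{eq:slide}) separately to the repulsion and to the direct term, we get
$$-2\kappa E(\psi)=\int_1^\infty P(\tau)\int_0^\infty\!\!\int_{\R^2}X_t\big(\chi_{B_{t/\tau,z}}\big)\,\dd z\,\frac{\dd t}{\sqrt t}\,\dd\tau .$$
Now insert (\ref{eq:gauss}), and then (\ref{eq:split}) with $n=yt$. By (\ref{eq:minint}) and (\ref{eq:moments}), the first term on the right of (\ref{eq:split}) contributes exactly $2\bt L(\rho)$. In the second term we substitute $t=s\tau$. By Lemma \ref{lem:onofri}, and because $B_{s,z}$ has area $\pi\lambda/s$, its contribution is
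\begin{align*}
&\frac{16}\pi\int\dd\nu(y)\int_0^\infty\frac{\dd s}{s^{3/2}}\int_{\R^2}\dd z\int_1^\infty\frac{\delta_{B_{s,z}}(ys\tau)}{(1+\tau)^3}\,\dd\tau\\
&\qquad\le\frac{48\lambda}\pi\int y^2\,\dd\nu(y)\int_{\R^2}|\nabla\rho^{1/4}|^2\int_0^\infty\frac{\rho^{3/2}}{(ys+\rho)^2}\,\frac{\dd s}{\sqrt s}\,\dd x\\
&\qquad=24\,\lambda\,G(\rho)\int y^{3/2}\,\dd\nu(y).
\end{align*}
Since $\frac9\pi(3-\frac8\pi)\sqrt{3/2}<\frac85$, the estimates (\ref{eq:moments}) and (\ref{eq:kappa}) give
$$-(1-\eta)E(\psi)\le\bt L(\rho)+\frac8{5\eta}\,G(\rho).$$
Choose $\lambda$ so that $\eta=\epsilon/(1+\epsilon)$. Then
$$E(\psi)\ge-(1+\epsilon)\bt L(\rho)-\frac{8(1+\epsilon)^2}{5\epsilon}\,G(\rho).$$
For $\epsilon\le1/10$ we have $\frac85(1+\epsilon)^2<2\le4/\bt$, and (\ref{eq:sharp}) follows.

\medskip
It remains to prove optimality. We use a floating crystal (compare \cite{LL}). Take a nonnegative $\zeta\in C_c^\infty(\R^2)$ that is positive on a closed fundamental cell of $\Gamma$, and put $\varphi_0=\zeta^4/\sum_{v\in\Gamma}\zeta(\cdot-v)^4$. Let $m$ be a smooth even probability density supported in $B(0,\delta)$, where $\delta<1/4$, and put $\varphi=\varphi_0*m$. Then $\varphi_0$ and $\varphi$ are probability densities, and
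$$\sum_{v\in\Gamma}\varphi(\cdot-v)=1,\qquad|\nabla\varphi|\le C\,\varphi_0^{3/4}*m\le C\varphi^{3/4}.$$

Let $\Gamma_M=\Gamma\cap B(0,M)$ and $N=\#\Gamma_M\sim\pi M^2$. Place particles at the points $v+a+\xi_v$, $v\in\Gamma_M$, and label them at random. Here $a$ has law $\varphi_0$, each $\xi_v$ has law $m$, and all are independent. The positions have a symmetric probability density. Its square root is a symmetric wave function, and multiplying it by $\prod_{i<j}\operatorname{sgn}(x_i^1-x_j^1)$ gives an antisymmetric one.

In either case $\rho=\sum_{v\in\Gamma_M}\varphi(\cdot-v)$. This function equals $1$ for $|x|\le M-C$ and $0$ for $|x|\ge M+C$, and $\nabla\rho^{1/4}$ is bounded uniformly in $M$. Therefore
\begin{equation}\label{eq:trial}
L(\rho)=N+O(M),\qquad\int\rho^2\,\dd x=N+O(M),\qquad G(\rho)=O(M).
\end{equation}
With $\Phi=\varphi*\varphi(-\,\cdot)$, the indirect energy is
$$E(\psi)=\frac12\sum_{v,v'\in\Gamma_M}U(v-v'),\qquad U(v)=1_{v\ne0}\,V_{m*m}(v)-V_\Phi(v).$$
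Both $m*m$ and $\Phi$ are even probability densities with compact support. Taylor's formula thus gives, for $v\in\Gamma\setminus\{0\}$,
$$V_{m*m}(v)=\frac1{|v|}+O\Big(\frac{\delta^2}{|v|^3}\Big),\qquad\int_0^\infty|g_t-g_t*\Phi|(v)\,\frac{\dd t}{\sqrt t}=O\Big(\frac1{|v|^3}\Big).$$
So $U$ is summable over $\Gamma$, and we may exchange the sum with the integral over $t$. Since $\sum_{v\in\Gamma}(g_t*\Phi)(v)=1/t$, we find
$$\lim_{M\to\infty}\frac{E(\psi)}N=\frac12\sum_{v\in\Gamma}U(v)=\frac12\int_0^\infty\Big(\theta(t)-1-\frac1t\Big)\frac{\dd t}{\sqrt t}+O(\delta^2)=-\bt+O(\delta^2).$$
As $\delta$ is arbitrary, this and (\ref{eq:trial}) prove the optimality of $\bt$.
\end{proof}

\begin{remark}\label{rem:two}
The trivial choices $f=0$ and $f=g_t$ in (\ref{eq:LP}) give (\ref{eq:gauss}) with $\nu$ the point mass at $1$. The proof above then yields (\ref{eq:sharp}) and (\ref{eq:L2}) with the constant $2$, without Theorem \ref{thm:OA}.
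\end{remark}

\begin{remark}
Optimizing over $\epsilon$, the two theorems give
$$E(\psi)\ge-\min\Big\{\beta_0,\ \bt+4\sqrt{G/L}\Big\}\,L,$$
where $L$ and $G$ are evaluated at $\rho_\psi$. For a Gaussian density one has $G/L=3\pi/(2N)$, see \cite{BGT}. The second entry is then the smaller one for $N$ above roughly $2700$, and it tends to $\bt$ as $N\to\infty$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBL} R.~D. Benguria, G. Bley and M. Loss, \emph{A new estimate on the indirect Coulomb energy}, Int. J. Quantum Chem. \textbf{112} (2012), 1579--1584.
\bibitem{BGT} R.~D. Benguria, P. Gallegos and M. Tu\v{s}ek, \emph{A new estimate on the two-dimensional indirect Coulomb energy}, Ann. Henri Poincar\'e \textbf{13} (2012), 1733--1744; arXiv:1106.5772.
\bibitem{BT} R.~D. Benguria and M. Tu\v{s}ek, \emph{Indirect Coulomb energy for two-dimensional atoms}, J. Math. Phys. \textbf{53} (2012), 095213.
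\bibitem{BM} L. Bonsall and A.~A. Maradudin, \emph{Some static and dynamical properties of a two-dimensional Wigner crystal}, Phys. Rev. B \textbf{15} (1977), 1959--1973.
\bibitem{CK} H. Cohn and A. Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.
\bibitem{CLY} J.~G. Conlon, E.~H. Lieb and H.-T. Yau, \emph{The $N^{7/5}$ law for charged bosons}, Commun. Math. Phys. \textbf{116} (1988), 417--448.
\bibitem{CP} C. Cotar and M. Petrache, \emph{Equality of the jellium and uniform electron gas next-order asymptotic terms for Coulomb and Riesz potentials}, arXiv:1707.07664.
\bibitem{LL} M. Lewin and E.~H. Lieb, \emph{Improved Lieb--Oxford exchange-correlation inequality with a gradient correction}, Phys. Rev. A \textbf{91} (2015), 022507.
\bibitem{LLS18} M. Lewin, E.~H. Lieb and R. Seiringer, \emph{Statistical mechanics of the uniform electron gas}, J. \'Ec. polytech. Math. \textbf{5} (2018), 79--116.
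\bibitem{LLS22} M. Lewin, E.~H. Lieb and R. Seiringer, \emph{Improved Lieb--Oxford bound on the indirect and exchange energies}, Lett. Math. Phys. \textbf{112} (2022), 92.
\bibitem{Li} E.~H. Lieb, \emph{A lower bound for Coulomb energies}, Phys. Lett. A \textbf{70} (1979), 444--446.
\bibitem{LN} E.~H. Lieb and H. Narnhofer, \emph{The thermodynamic limit for jellium}, J. Stat. Phys. \textbf{12} (1975), 291--310.
\bibitem{LO} E.~H. Lieb and S. Oxford, \emph{Improved lower bound on the indirect Coulomb energy}, Int. J. Quantum Chem. \textbf{19} (1981), 427--439.
\bibitem{LS} E.~H. Lieb and B. Simon, \emph{The Thomas--Fermi theory of atoms, molecules and solids}, Adv. Math. \textbf{23} (1977), 22--116.
\bibitem{LSY} E.~H. Lieb, J.~P. Solovej and J. Yngvason, \emph{Ground states of large quantum dots in magnetic fields}, Phys. Rev. B \textbf{51} (1995), 10646--10665.
\bibitem{LT} E.~H. Lieb and W. Thirring, \emph{Bound for the kinetic energy of fermions which proves the stability of matter}, Phys. Rev. Lett. \textbf{35} (1975), 687--689.
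\bibitem{MS} C.~B. Muratov and T.~M. Simon, \emph{Wigner crystallization in the plane}, arXiv:2612.00414.
\bibitem{On} E. Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Commun. Math. Phys. \textbf{86} (1982), 321--326.
\bibitem{Ons} L. Onsager, \emph{Electrostatic interaction of molecules}, J. Phys. Chem. \textbf{43} (1939), 189--196.
\bibitem{OA1} OpenAI, \emph{Universal optimality of the triangular lattice}, preprint, September 23, 2026, github.com/openai/math.
\bibitem{OA2} OpenAI, \emph{An atomic certificate for triangular-lattice universal optimality}, preprint with a Lean formalization, September 26, 2026, github.com/openai/math.
\bibitem{Pa} G.~K. P\'alsson, \emph{The Lieb--Oxford constant lies below the ion-sphere value}, arXiv:2612.12980.
\bibitem{PS} M. Petrache and S. Serfaty, \emph{Crystallization for Coulomb and Riesz interactions as a consequence of the Cohn--Kumar conjecture}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3047--3057.
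\bibitem{RPCP} E. R\"as\"anen, S. Pittalis, K. Capelle and C.~R. Proetto, \emph{Lower bounds on the exchange-correlation energy in reduced dimensions}, Phys. Rev. Lett. \textbf{102} (2009), 206406.
\end{thebibliography}

\end{document}
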